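# Free sets in partial 2-trees from a 3-colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravsky and Verbitsky proved that every $n$-vertex graph of treewidth at most two has a free collinear set of more than $n/30$ vertices, and so can be untangled with $\sqrt{n/30}$ vertices fixed. We give a short elementary proof that names the set: in a properly 3-coloured 2-tree, take the vertices of degree at most five in one colour class. This gives $(n+3)/6$ vertices, which also improves the best previous bound for these graphs, $\lceil (n-3)/8\rceil$.

## 1. Introduction

A *drawing* of a graph maps its vertices to distinct points and its edges to straight segments. It is *plane* if no edge passes through a vertex and edges meet only at common ends. Throughout, $\ell$ is the horizontal axis.

A vertex set of a planar graph $G$ is *free* (a *free collinear set*) if it has an ordering $v_1,\dots,v_k$ such that, for all reals $t_1<\dots<t_k$, some plane drawing of $G$ puts each $v_i$ at $(t_i,0)$. Let $\tilde v(G)$ be the largest size of a free set. Let $\mathit{fix}(G)$ be the largest $k$ such that every drawing of $G$ can be made plane while keeping $k$ vertices fixed.

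A *2-tree* is built from a single edge, its *root*, by repeatedly adding a vertex *on* an existing edge, that is, adjacent to both ends of that edge. Subgraphs of 2-trees are *partial 2-trees*. They are exactly the graphs of treewidth at most two.

### Previous results

Ravsky and Verbitsky [9] proved that every $n$-vertex partial 2-tree satisfies
$$\tilde v(G)>n/30\qquad\text{and}\qquad \mathit{fix}(G)\ge\sqrt{n/30}.$$
Their proof uses a randomized drawing procedure for leaf triangles, a second procedure for chains of five triangles, a hybrid of the two, and an inequality relating the numbers of leaf and chain triangles. Freeness is proved separately.

The best previous bound I know is $\tilde v(G)\ge\lceil (n-3)/8\rceil$, due to Da Lozzo, Dujmović, Frati, Mchedlidze and Roselli [3]. It holds for the larger class of planar graphs of treewidth at most three, which is not treated here. They construct three curves by a case analysis of vertex types and chains, and average over them. They then turn the best curve into a line using Tutte's theorem and a straightening theorem for monotone drawings. Freeness is again a separate step. It is now known, by a substantial argument, that every collinear set is free [4]. See [6] for a survey.

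### What is new

**Theorem 1.** *In a properly 3-coloured 2-tree, the vertices of degree at most five in any one colour class form a free set.*

**Theorem 2.** *Every partial 2-tree $G$ with $n\ge1$ vertices satisfies*
$$\tilde v(G)\ge \frac{n+3}{6}\qquad\text{and}\qquad \mathit{fix}(G)\ge\sqrt{\frac{n+3}{6}}.$$

The idea is to let the colouring decide in advance where each vertex goes. Red vertices go above $\ell$ and blue vertices below. Then $\ell$ crosses every triangle of the graph, wherever the green vertices are. Whether a green vertex can go on $\ell$ becomes a local question, and degree at most five is enough. One induction gives both the drawing and its freeness. It needs no chains, random choices or curves, and none of the results above.

Drawing recursively in nested triangles with prescribed crossing points is an idea from the "folded drawings" of [9]. Low-degree vertices of one colour are a standard source of independent sets; see [2] for such sets in graphs of bounded treewidth. The new point is that this set is free.

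The other main result of [9] is that some triangulations have only sublinear collinear sets. A short proof of it is already known. We include that proof in Section 5, so that both results are covered.

## 2. Preliminaries

### 2-trees

A 2-tree with $n\ge3$ vertices has $2n-3$ edges and minimum degree two. It has a proper 3-colouring: give each new vertex the colour missing from its edge. We use three more standard facts.

**(T1)** *Any edge $e$ of a 2-tree $G$ can serve as its root.*

Use induction, and let the last vertex $v$ be added on $ab$. If $e$ lies in $G-v$, build $G-v$ from $e$ and then add $v$. Otherwise, say $e=va$. Add $b$ on $e$, and then build $G-v$ from $ab$.

**(T2)** *A partial 2-tree $G$ with at least two vertices is a spanning subgraph of a 2-tree.*

Let $H\supseteq G$ be a 2-tree, and order $V(G)$ as in the construction of $H$. In $H[V(G)]$, the earlier neighbours of each vertex form a clique of size at most two. Join the first two vertices, and add each further vertex on an edge containing that clique.

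For the third fact, call a vertex added on an edge a *child* of that edge. Let $z$ be a child of the root $xy$. Let $G_{xz}$ consist of the edge $xz$ and everything built on it, directly or indirectly. Define $G_{yz}$ likewise. Let $G_{xy}$ consist of $xy$ and everything built on it through its other children. The following is immediate.

**(T3)** *The three pieces $G_{xy},G_{yz},G_{xz}$ are 2-trees with roots $xy,yz,xz$. Every edge of $G$, and every vertex other than $x,y,z$, lies in exactly one piece.*

### Triangles crossed by a line

A *frame* is a triangle with a corner strictly above $\ell$ and a corner strictly below $\ell$. We always list its corners counterclockwise. Its *window* is the open interval in which $\ell$ meets its interior.

**Lemma 3.** *Let $X$ be a finite subset of the window of a frame $ABC$.*

**(a) Shrinking.** *If $A$ or $B$ is below $\ell$, there is an interior point $D$ above $\ell$ such that the window of the frame $ABD$ contains $X$. The same holds with "above" and "below" exchanged.*

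**(b) Splitting.** *Select all three sides of $ABC$, except that if a corner lies on $\ell$, omit either one of the two sides at that corner. Assign to the selected sides nonnegative integers with sum $|X|$. Then there is an interior point $Q$ such that each selected side forms with $Q$ a frame whose window contains the assigned number of points of $X$.*

*The left-to-right order of these windows depends only on the selected sides and on which corners are above, on and below $\ell$.*

*Proof.* (a) If $C$ is above $\ell$, take $D$ close to $C$. Otherwise $A$ and $B$ are on opposite sides of $\ell$, so one end of the window lies on $AB$. Take a point of the window beyond all of $X$, as seen from $AB$, and move it slightly upwards.

(b) Suppose first that no corner is on $\ell$, and say $C$ is alone on its side. Going from $CA$ to $BC$, choose points $s,t\notin X$ that cut the window into three intervals, containing the numbers of points assigned to $CA$, $AB$, $BC$ in this order. The rays $As$ and $Bt$ cross the triangle from two corners to the opposite sides, so they meet at an interior point $Q$. The segments $As$ and $Bt$ are disjoint, being opposite sides of the convex quadrilateral $ABts$. Hence $Q$ lies beyond $\ell$, on the side of $C$. The three intervals are therefore the windows of $CAQ$, $ABQ$ and $BCQ$.

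Now suppose that $A$ is on $\ell$ and, by symmetry, that $CA$ is omitted. Going from $A$ to $BC$, choose $s\notin X$ that cuts the window into two intervals, containing the numbers of points assigned to $AB$ and $BC$ in this order. Take $Q$ just beyond $s$ on the ray $Bs$. The two intervals are the windows of $ABQ$ and $BCQ$.

In both cases we have listed the windows from one end to the other. The left end is the one where the counterclockwise boundary of $ABC$ passes downwards through $\ell$. This gives the last assertion. ∎

## 3. Proof of Theorem 1

Let $G$ be a 2-tree, properly coloured red, blue and green, and let $S$ be a set of green vertices. A vertex is placed *correctly* if it is

- on $\ell$, when it is in $S$;
- below $\ell$, when it is blue;
- above $\ell$, in all other cases.

**Proposition 4.** *Let $G$ have root $xy$. Suppose that every vertex of $S$ has degree at most five, and at most four if it is $x$ or $y$. Then $S'=S\setminus\{x,y\}$ has an ordering with the following property.*

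*Take any frame $xyP$ with $x$ and $y$ placed correctly, and any set $X$ of $|S'|$ points in its window. Then the remaining vertices can be placed in the interior of the frame so that the drawing of $G$ is plane and $S'$ occupies $X$ from left to right in that ordering.*

*Proof.* We use induction on the number of vertices. A single edge needs no proof, so assume that $xy$ has a child.

**Choosing a child.** At most one of $x,y$ is in $S$. We choose a child $z$ of $xy$ so that

$(*)$ if $x$ or $y$ is in $S$, then one of the two pieces containing that vertex is a single edge.

To see that this is possible, say $x\in S$. If $xy$ has only one child, then $G_{xy}$ is a single edge. If it has two children $z,z'$, then $xz$ and $xz'$ cannot both have children, since $x$ would then have five neighbours. So we can choose $z$ such that $G_{xz}$ is a single edge.

Each piece, with the vertices of $S$ that it contains, satisfies the degree hypothesis. Indeed, the only new root vertex is $z$, and it loses the neighbour $y$ in $G_{xz}$ and the neighbour $x$ in $G_{yz}$.

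Let $m_e$ be the number of vertices of $S$ in $G_e$ other than the ends of $e$. We shall place $z$ correctly and give each piece $G_e$ a frame with side $e$ whose window contains $m_e$ points of $X$. A piece that is a single edge needs no frame.

**Case 1: $z\notin S$.** Here $|X|=m_{xy}+m_{yz}+m_{xz}$. If $z$ is blue, it belongs below $\ell$, and one of $x,y$ is red and so above $\ell$. Otherwise $z$ belongs above $\ell$, and one of $x,y$ is blue and so below $\ell$. Either way, Lemma 3(a) places $z$ correctly so that the window of the frame $xyz$ contains $X$.

Split $xyz$ by Lemma 3(b), using the numbers $m_e$. If $x$ or $y$ is on $\ell$, omit a side at that corner whose piece is a single edge. Such a side exists by $(*)$.

**Case 2: $z\in S$.** Here $|X|=m_{xy}+m_{yz}+1+m_{xz}$. One of $x,y$ is red and the other is blue, so they are on opposite sides of $\ell$. By Lemma 3(a) we may shrink the frame so that $P$ is on the same side as $y$. The window then runs from the side $xy$ to the side $xP$.

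Put $z$ on the point of $X$ that has exactly $m_{xz}$ points of $X$ between it and $xP$. Give the frame $xzP$ to $G_{xz}$. The other $m_{xy}+m_{yz}$ points lie in the window of the frame $xyz$. Split it by Lemma 3(b), omitting the side $zx$, to obtain frames for $G_{xy}$ and $G_{yz}$. Along $\ell$, from $xy$ to $xP$, we have
$$\text{window for }G_{xy},\qquad \text{window for }G_{yz},\qquad z,\qquad \text{window for }G_{xz}.$$

**Assembling the drawing.** In both cases, draw the pieces in their frames by induction. The interiors of these frames lie in the original frame, are pairwise disjoint, and avoid the edges $xy,yz,xz$. Each piece, apart from its root edge, lies in the interior of its own frame. So by (T3) the whole drawing is plane, and $S'$ occupies $X$.

Finally, the choice of $z$ did not involve the frame or $X$. The left-to-right order of the new windows, and of $z$ in Case 2, is determined by this choice and by which of $x,y,z$ belong above, on and below $\ell$. Within each window, the ordering is fixed by induction. So we obtain the same ordering of $S'$ for every frame $xyP$ and every $X$. ∎

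*Proof of Theorem 1.* Call the given colour green, and let $S$ be the set of green vertices of degree at most five. The theorem is trivial if $G$ is a single edge or $S$ is empty. Otherwise $G$ has a triangle, and hence an edge $xy$ with $x$ red and $y$ blue. By (T1), take it as the root. Given $t_1<\dots<t_k$ with $k=|S|$, apply Proposition 4 with
$$x=(t_1-1,\,1),\qquad y=(t_1-1,\,-1),\qquad P=(t_k+1,\,0)$$
and $X=\{(t_1,0),\dots,(t_k,0)\}$. ∎

## 4. Proof of Theorem 2

**The free set.** For $n\le2$, a single vertex suffices. Let $n\ge3$. Deleting edges preserves free sets, so by (T2) we may assume that $G$ is a 2-tree. Then
$$\sum_v(\deg v-2)=2n-6,$$
and all terms are nonnegative. A vertex of degree at least six contributes at least four, so there are at most $(n-3)/2$ such vertices. Thus at least $(n+3)/2$ vertices have degree at most five. At least a third of them have the same colour, and these form a free set by Theorem 1.

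**Untangling.** It remains to show that $\mathit{fix}(G)\ge\sqrt{\tilde v(G)}$. We repeat the standard argument [1, 6, 9].

Let $v_1,\dots,v_k$ be a free set in its ordering. Take any drawing, with $v_i$ at $(a_i,b_i)$, where the axes are chosen so that the $a_i$ are distinct. By the Erdős–Szekeres theorem [7], a sequence of $k$ distinct reals has a monotone subsequence of length at least $\sqrt k$. Let $(a_i)_{i\in I}$ be such a subsequence. After reversing the horizontal axis if necessary, it is increasing.

By freeness, some plane drawing has $v_i$ at $(a_i,0)$ for all $i\in I$. For small $\varepsilon>0$, it stays plane when these vertices are moved to $(a_i,\varepsilon b_i)$. Now stretch the plane vertically by the factor $1/\varepsilon$. The result is a plane drawing in which every $v_i$ with $i\in I$ is at its original position. ∎

## 5. The companion upper bound

Nothing in this section is new. The result is from [9], and the argument is essentially the one recorded by Dujmović and Morin [5, Section 2].

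Let $\bar v(G)$ be the largest number of collinear vertices in a plane drawing of $G$. Let $\mathit{fit}(G)$ be the largest $k$ such that, for every $n$-point set, some plane drawing of $G$ has at least $k$ vertices in that set. Taking a collinear point set shows that $\mathit{fit}(G)\le\bar v(G)$.

Write $c(H)$ for the length of a longest cycle in $H$. The *shortness exponent* $\sigma$ is the limit inferior of $\log c(H)/\log|V(H)|$ over 3-connected cubic planar graphs $H$. Grünbaum and Walther [8] proved that $\sigma\le\log 22/\log 23<0.99$.

**Theorem 5** ([9])**.** *For every $\alpha>\sigma$ there are triangulations $G$, with arbitrarily large numbers $n$ of vertices, such that $\mathit{fit}(G)\le\bar v(G)\le(2n)^\alpha+2$.*

*Proof.* There are arbitrarily large 3-connected cubic planar graphs $H$ with $c(H)\le|V(H)|^\alpha$. The dual $G$ of such a graph is a triangulation, and $|V(H)|=2n-4$. By Whitney's theorem that a 3-connected planar graph has a unique embedding on the sphere, every plane drawing of $G$ has dual $H$.

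Suppose that a plane drawing has $k\ge3$ vertices on $\ell$. At least $k-2$ of them are not corners of the outer triangle. Each of these has a neighbour strictly above $\ell$, because all face angles around it are less than $\pi$. So a horizontal line slightly above $\ell$ avoids all vertices and crosses at least $k-2$ edges.

By convexity, this line enters the outer triangle once and enters each inner face at most once. The edges it crosses therefore correspond to a cycle of $H$. Hence $k-2\le c(H)\le(2n)^\alpha$. ∎
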